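\documentclass{amsart}
\usepackage{hyperref, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{The relative class number one problem for function fields: cyclicity without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kedlaya proved that a finite separable extension of function fields of genus greater than $1$ which changes neither the constant field nor the class number is Galois and cyclic. His proof starts from a computer-generated list of $208$ pairs of Weil polynomials. We give a shorter proof which uses neither that list nor a computer. A linear inequality bounds the dimension of the Prym variety. For a primitive non-Galois cover of degree $d$, this variety contains the $d$-torsion of the Jacobian of the base. It also carries a canonical automorphism, and by Torelli's theorem the action on that torsion controls its order.
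\end{abstract}

\maketitle

\section{Introduction}

The \emph{relative class number one problem} for function fields over finite fields asks for the finite extensions in which the class number does not grow. It was solved by Kedlaya in \cite{part1, part2, part3}. The purpose of this paper is to give a simpler proof of the structural part of that solution, which is \cite[Theorem~1.1]{part2}.

\begin{theorem}[Kedlaya] \label{T:main}
Let $F'/F$ be a finite separable extension of function fields, both of genus greater than $1$. If $F$ and $F'$ have the same finite constant field and the same class number, then $F'/F$ is Galois and cyclic.
\end{theorem}

Separability is tacit in \cite{part2}, and the extension $F^{1/p}/F$ shows that it is needed. We write $k = \FF_q$ for the constant field, $h$ for the class number, $f\colon C' \to C$ for the cover of curves, $d$ for its degree, $g, g'$ for the genera, and $J, J'$ for the Jacobians. The \emph{Prym variety} $A$ is the reduced identity component of the kernel of $f_*\colon J' \to J$. Since $J' \sim J \times A$, the hypothesis on class numbers says that $A$ has \emph{order $1$}, that is, $\#A(k) = 1$.

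The main case is $q=2$. There the original proof begins with a list of $208$ pairs of Weil polynomials, found by computer in \cite{part1}. It eliminates noncyclic covers by comparing the splitting of places of degree up to $7$ with tables of Weil polynomials, and by a \textsc{Magma} computation when $d=7$. We use no result of \cite{part1} or \cite{part2}. Apart from standard facts about curves and Jacobians, our only input is the 1977 classification of abelian varieties of order $1$ (Theorem~\ref{T:MPR}).

The main observation is the following. Let $\pi$ and $\overline{\pi}$ be Frobenius and Verschiebung. Because $A$ has order $1$, the ratio
\[
\eta = (1-\pi)/(1-\overline{\pi})
\]
is an automorphism of $A$, and it preserves every polarization. If $F'/F$ is not Galois and has no intermediate field, then $A$ contains $J[d]$, and the action of $\eta$ on $J[d]$ determines the order of $\eta$ up to a factor of $2$ (Lemma~\ref{L:torsion}). We combine this with a bound on $\dim(A)$, which in particular gives $d \leq 7$ (Lemma~\ref{L:bounds}). The cases $d \leq 2$ being trivial, the proof then divides as follows.
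\begin{itemize}
\item For $d=3$, the Galois closure of a noncyclic cover is a cubic cover of the quadratic resolvent with Prym variety $A^2$, and this is too large (Lemma~\ref{L:degree 3}). The case $q>2$ goes the same way (Lemma~\ref{L:big q}).
\item For $d=4$, we treat unramified covers by reducing zeta functions modulo $2$ (Lemma~\ref{L:degree 4 etale}), and ramified covers using $J[4]$ (Lemma~\ref{L:degree 4 ramified}).
\item For $d=5,6,7$, we have $g=2$, and we compare $J$ with $A$ modulo $d$ (Lemmas~\ref{L:degree 5}, \ref{L:degree 6}, \ref{L:degree 7}).
\end{itemize}

Several ingredients come from earlier work. Weighing the traces of $A$ against explicit-formula bounds for $C$ is the method of \cite[\S 5]{part1}; only the weights are different. Quadratic resolvents and the splitting of places are used in \cite[\S 8]{part1} and throughout \cite{part2}. The gluing of $J$ to $A$ appears in \cite[Lemma~9.3]{part1} and goes back to Serre's resultant method \cite{serre}. Producing automorphisms of a curve by gluing and Torelli's theorem is a technique of Howe \cite[\S 4]{howe}, which \cite[\S 10]{part2} applies to one isogeny class for $d=7$. The eigenvalues of $\eta$ appear in \cite[Lemma~5.1]{DWK}.

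Some case analysis remains, but it rests on two small tables and can be checked by hand. We do not recover the list of the cyclic extensions that occur, for which see \cite{part1, part3}.

\section{Numerical data}

\begin{definition} \label{D:setup}
From now on, $F'/F$ is as in Theorem~\ref{T:main}, with $d>1$. Put $m = \dim(A)$ and let $2\delta$ be the degree of the different. By Riemann--Hurwitz,
\[
m = g'-g = (d-1)(g-1) + \delta.
\]
The class number of an intermediate field $E$ is a multiple and a divisor of $h$, so $E/F$ and $F'/E$ satisfy the same hypotheses as $F'/F$. Let $T_{B,q^i}$ be the trace of the $q^i$-Frobenius on an abelian variety $B$, so that $\#C'(\FF_{q^i}) = \#C(\FF_{q^i}) - T_{A,q^i}$. Let $a_i(E)$ be the number of places of $E$ of degree $i$, and write $a_i = a_i(F)$, $a'_i = a_i(F')$, $a = (a_1,\dots,a_4)$, $a' = (a'_1,\dots,a'_4)$.
\end{definition}

\begin{remark} \label{R:ramification}
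We use two standard facts. First, if $F$ has an unramified quadratic extension with constant field $k$, then $h$ is even, by class field theory. Second, in characteristic $2$ every exponent of the different is even, because the derivative of a power series has only even terms. Hence if $q=2$ and $\delta = 1$, then exactly one place of $F'$ is ramified, it has degree $1$, and its ramification index is $2$ or $3$.
\end{remark}

\begin{definition}
Let $B$ be an abelian variety over $\FF_2$, and let $x_1,\dots,x_{\dim B}$ be the roots of its real Weil polynomial. Then $T_{B,2^i} = \sum_j p_i(x_j)$, where
\[
p_1 = x, \qquad p_2 = x^2-4, \qquad p_3 = x^3-6x, \qquad p_4 = x^4-8x^2+8.
\]
We mostly use the variables $y = 3-x$ and $\tau = y+y^{-1}-4$, and we put $H_B(y) = \prod_j (y-3+x_j)$. The endomorphism $y = (1-\pi)(1-\overline{\pi})$ of $B$ satisfies $H_B(y) = 0$. Define
\[
v(B) = \left(T_{B,2},\ \frac{T_{B,4}-T_{B,2}}{2},\ \frac{T_{B,8}-T_{B,2}}{3},\ \frac{T_{B,16}-T_{B,4}}{4}\right).
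\]
This vector is additive in $B$. When $q=2$ we write $v = (v_1,\dots,v_4)$ for $v(A)$. Then $v = a-a'$, so $v \leq a$ in each coordinate. Finally, put
\[
\Lambda(w_1,w_2,w_3,w_4) = 12w_1 + 5w_2 + 3w_3 + w_4.
\]
Thus $\Lambda(a')$ is the total \emph{weight} of the places of $F'$, where places of degrees $1,2,3,4$ weigh $12,5,3,1$.
\end{definition}

Let $\Psi_n(t)$ be the minimal polynomial of $2\cos(2\pi/n)$. The following is due to Madan--Pal \cite{madan-pal} and Robinson \cite{robinson}; see also \cite[\S 1, Theorem~4.1]{DWK}.

\begin{theorem} \label{T:MPR}
Let $B$ be a simple abelian variety of order $1$ over $\FF_q$. Then $q \leq 4$. If $q \in \{3,4\}$, then $B$ is an elliptic curve of trace $q$. If $q=2$, then $H_B$ is an irreducible factor of $y^{\deg \Psi_n} \Psi_n(y+y^{-1}-4)$ for a unique $n \geq 1$. This polynomial is irreducible except for $n=2,7,30$, when it factors as $H_{A_2}^2$, $H_{A_7}H_{A'_7}$, $H_{A_{30}}H_{A'_{30}}$ in the notation of Table~\ref{table:order 1}.
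\end{theorem}

We write $A_n$ (and $A'_n$ for $n=7,30$) for these isogeny classes, and say that $n$ \emph{occurs} if one of them is a factor of $A$. Those not in Table~\ref{table:order 1} have dimension $\varphi(n) \geq 6$, with equality only for $n=9,14,18$.

\begin{table}[ht]
\small
\begin{tabular}{c|c|c||c|c|c}
$B$ & $H_B(y)$ & $v(B)$ & $B$ & $H_B(y)$ & $v(B)$ \\ \hline
$A_2$ & $y-1$ & $(2,-1,-2,-2)$ & $A_5$ & $y^4-7y^3+13y^2-7y+1$ & $(5,-2,0,-1)$ \\
$A_1$ & $y^2-6y+1$ & $(0,4,0,2)$ & $A_8$ & $y^4-8y^3+16y^2-8y+1$ & $(4,0,0,-1)$ \\
$A_3$ & $y^2-3y+1$ & $(3,-2,-1,2)$ & $A_{10}$ & $y^4-9y^3+21y^2-9y+1$ & $(3,1,2,2)$ \\
$A_4$ & $y^2-4y+1$ & $(2,-1,2,2)$ & $A_{12}$ & $y^4-8y^3+15y^2-8y+1$ & $(4,1,-2,-2)$ \\
$A_6$ & $y^2-5y+1$ & $(1,1,3,-1)$ & $A_{30}$ & $y^4-8y^3+14y^2-7y+1$ & $(4,2,-3,-1)$ \\
$A_7$ & $y^3-6y^2+5y-1$ & $(3,1,1,-4)$ & $A'_{30}$ & $y^4-7y^3+14y^2-8y+1$ & $(5,-3,0,2)$ \\
$A'_7$ & $y^3-5y^2+6y-1$ & $(4,-3,-1,3)$ & & &
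\end{tabular}
\medskip
\caption{The simple abelian varieties of order $1$ over $\FF_2$ with $\dim(B) = \deg(H_B) \leq 5$.}
\label{table:order 1}
\end{table}

\begin{lemma} \label{L:order 1}
Let $B$ be a simple abelian variety of order $1$ over $\FF_2$.
\begin{enumerate}
\item[(a)] We have $v_1(B) > 0$ unless $B \sim A_1$, and $v_1(B) \geq 5$ if $B$ is not in Table~\ref{table:order 1}.
\item[(b)] We have $\Lambda(v(B)) \geq 11 \dim(B)$. If equality holds, then $v_1(B)$ is even.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n=2,7,30$, read this from the table. Otherwise the roots of $H_B$ form pairs $\{y,y^{-1}\}$, one for each root $\tau$ of $\Psi_n$. The corresponding values of $x$ have sum $2-\tau$ and product $-2-3\tau$, so the pair contributes
\[
\left(2-\tau,\ \frac{\tau^2+3\tau-2}{2},\ \frac{-\tau^3-3\tau^2+7\tau+6}{3},\ \frac{\tau^4+4\tau^3-7\tau^2-10\tau+8}{4}\right)
\]
to $v(B)$. In particular $v_1(B) = \varphi(n)-\mu(n)$ for $n \geq 3$, which gives (a). The value of $\Lambda$ on the displayed vector is $22 + \frac14(4-\tau^2)(5-\tau^2)$. This exceeds $22$ unless $n=1$, which gives (b).
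\end{proof}

\begin{lemma} \label{L:curves}
The place counts of any curve of genus $g$ over $\FF_2$ satisfy
\[
a_2 \leq 2g+1, \qquad a_1 \leq g+4, \qquad \Lambda(a) \leq 38 + \tfrac{15}{2}g + 4a_1.
\]
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_g$ be the roots of the real Weil polynomial. For $u \in \ZZ[x]$, the product of the real numbers $2u(x_j)-1$ is an odd integer. By the inequality of arithmetic and geometric means, their squares sum to at least $g$; that is, $\sum_j u(x_j)(u(x_j)-1) \geq 0$. For $u = x$, $x^2+3x+1$, $x^2+2x-1$, the polynomial $u(u-1)$ equals respectively
\[
p_2-p_1+4, \qquad p_4+6p_3+18p_2+39p_1+64, \qquad p_4+4p_3+9p_2+18p_1+30.
\]
Since $2^i+1-\sum_j p_i(x_j) = \sum_{e \mid i} e a_e$, we obtain $2a_2 \leq 2+4g$ and
\begin{align}
64a_1+38a_2+18a_3+4a_4 &\leq 278+64g, \label{eq:a1} \\
32a_1+20a_2+12a_3+4a_4 &\leq 152+30g. \nonumber
\end{align}
These imply the claims.
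\end{proof}

\begin{remark} \label{R:genus 2}
Suppose that $q=g=2$. The hyperelliptic map gives $a_1 \leq 6$ and $a_1+2a_2 \leq 10$. If $a_1=6$, then $a_2=0$ by \eqref{eq:a1}. Passing to the quadratic twist, $a_1=0$ implies $a_2=3$. The pair $(a_1,a_2)$ determines the zeta function:
\[
H_J(y) = y^2-by+h, \qquad b = a_1+3, \qquad h = \tfrac12 a_1(a_1+1)+a_2-2.
\]
One finds that $a_3=2$ if $a_1=3$, and $a_3 = a_2-1 \leq 3$ if $a_1=2$. Table~\ref{table:genus 2} lists the possibilities with $a_1 \geq 4$. Its last two columns reduce the monic quadratic $W$ whose roots are the two values of $\tau$, namely
\[
hW(t) = h(t+4)^2 - b(h+1)(t+4) + b^2 + (h-1)^2.
\]
\end{remark}

\begin{table}[ht]
\small
\begin{tabular}{c|c|c|c|c}
$h$ & $a$ & $H_J(y)$ & $W \bmod 5$ & $W \bmod 7$ \\ \hline
$19$ & $(6,0,1,1)$ & $y^2-9y+19$ & $(t-1)^2$ & $t^2+2$ \\
$15$ & $(5,2,0,2)$ & $y^2-8y+15$ & & $(t+3)^2$ \\
$14$ & $(5,1,2,2)$ & $y^2-8y+14$ & $t^2-2t-2$ & \\
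$13$ & $(5,0,4,1)$ & $y^2-8y+13$ & $t^2-t+1$ & $t^2+t-3$ \\
$11$ & $(4,3,1,2)$ & $y^2-7y+11$ & $(t+2)^2$ & $t^2+t-1$ \\
$10$ & $(4,2,2,4)$ & $y^2-7y+10$ & & $(t-2)(t+3)$ \\
$9$ & $(4,1,3,5)$ & $y^2-7y+9$ & $t^2-2t-2$ & $t^2+t-1$ \\
$8$ & $(4,0,4,5)$ & $y^2-7y+8$ & $t^2+2t-2$ & $(t-3)^2$
\end{tabular}
\medskip
\caption{Curves of genus $2$ over $\FF_2$ with $a_1 \geq 4$. An entry is blank when the prime divides $h$. Otherwise $W$ is shown factored into irreducibles.}
\label{table:genus 2}
\end{table}

\section{Bounds on the degree and genus}

\begin{remark}
Suppose that $q=2$. Since $a = v+a'$, Lemmas~\ref{L:order 1} and~\ref{L:curves} give the basic inequality
\begin{equation} \label{eq:basic}
11m + \Lambda(a') \leq \Lambda(a) \leq 38 + \tfrac{15}{2}g + 4a_1.
\end{equation}
\end{remark}

\begin{lemma} \label{L:bounds}
Suppose that $q=2$ and that either $d \geq 5$, or $d=4$ and $\delta>0$.
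\begin{enumerate}
\item[(a)] We have $g=2$ and $4 \leq m \leq 6$, so $d \leq 7$. If $m=6$, then $a'_1=0$.
\item[(b)] If $a_1 \leq 3$, then $A$ is isogenous to $A_1 \times A_3$, $A_1 \times A_4$, or $A_{10}$; in particular $m=4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $d=4$. Every degree-$1$ place of $F$ lies below a place of weight at least $1$, so $\Lambda(a') \geq a_1$. If $\delta=1$, then Remark~\ref{R:ramification} improves this to $\Lambda(a') \geq a_1+11$. In all cases, \eqref{eq:basic} and $a_1 \leq g+4$ give $33(g-1)+22 \leq 50+\frac{21}{2}g$, so $g=2$.

Suppose that $d \geq 5$. Then \eqref{eq:basic} gives $44(g-1) \leq 54+\frac{23}{2}g$, so $g \leq 3$. If $g=3$, it forces $m=8$, $a_1=7$, $a'=0$, and $\Lambda(v) = 88$. Then $v_1=7$, contradicting the equality case of Lemma~\ref{L:order 1}(b).

Thus $g=2$ and $m \geq 4$. We have $\Lambda(a) \leq 73$ if $a_1 \leq 5$, and $\Lambda(a) = 76$ if $a_1=6$. Hence $11m+12a'_1 \leq 76$, proving (a).

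For (b), we have $v_1 \leq 3$, so the simple factors of $A$ are among $A_1,A_2,A_3,A_4,A_6,A_7,A_{10}$. Their traces over $\FF_4$ are $8,0,-1,0,3,5,5$, while $T_{A,4} \leq \#C(\FF_4) \leq 10$. If $A \sim A_1 \times B$, then $\dim(B) \geq 2$, $v_1(B) \leq 3$, and $T_{B,4} \leq 2$, so $B$ is isogenous to $A_3$ or $A_4$. If $A_1$ is not a factor, then $A$ is isogenous to $A_{10}$, $A_6^2$, $A_6^3$, or $A_4 \times A_6$. The last three have $v_1 \geq 2$ and $v_3 \geq 5$, contrary to Remark~\ref{R:genus 2}.
\end{proof}

\section{Torsion in the Prym variety}

Call $F'/F$ \emph{primitive} if it has no proper intermediate field. Let $\overline{f}\colon \overline{C}' \to \overline{C}$ be the base extension of $f$ to an algebraic closure $\overline{k}$.

\begin{lemma} \label{L:not geometrically Galois}
If $F'/F$ is primitive and not Galois, then $\overline{f}$ has no nontrivial automorphism and no nontrivial abelian \'etale subcover.
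\end{lemma}
\begin{proof}
Put $\Gamma = \Aut(\overline{C}'/\overline{C})$. The quotient $\overline{C}'/\Gamma$ and the maximal abelian \'etale subcover are stable under the Frobenius automorphism $\phi$ of $\overline{k}$, so they come from intermediate fields of $F'/F$. Hence if the claim fails, then $\overline{f}$ is Galois with group $\Gamma$.

The fixed group of $\phi$ on $\Gamma$ is $\Aut(F'/F)$, which is trivial, so $\gamma \mapsto \phi(\gamma)^{-1}\gamma$ is a bijection of $\Gamma$. If $Q \in C'(\overline{k})$ lies over a point of $C(k)$, we may therefore write $\phi(Q) = \phi(\gamma)^{-1}\gamma Q$, and then $\gamma Q$ is rational. Thus $C'(k) \to C(k)$ is surjective and $T_{A,q} \leq 0$. By Theorem~\ref{T:MPR} and Lemma~\ref{L:order 1}(a), we have $q=2$ and $A \sim A_1^{m/2}$.

Now $2m = v_2 \leq a_2 \leq 2g+1$. As $d \geq 3$, this forces $d=3$, $g=m=2$, and $\delta=0$. Since $v_1=0$, each degree-$1$ place of $F$ lies below exactly one place of degree $1$, and hence below one of degree $2$. Thus $a_2 = 4+a'_2 \geq 4+a_1$. This contradicts Remark~\ref{R:genus 2}, whether or not $a_1=0$.
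\end{proof}

\begin{definition}
Suppose that $q=2$. On $A$, the isogeny $1-\pi$ has degree $\#A(k) = 1$. The Rosati involution of any polarization exchanges $\pi$ and $\overline{\pi}$. Hence $\eta = (1-\pi)(1-\overline{\pi})^{-1}$ is an automorphism of $A$ preserving every polarization. Since $(1-\pi)+(1-\overline{\pi}) = y-1$, we have
\begin{equation} \label{eq:eta}
\eta+\eta^{-1} = (y-1)^2/y - 2 = \tau.
\end{equation}
In particular, $\eta$ has order $n$ on $A_n$ and $A'_n$. Let $R(y)$ be the product of the \emph{distinct} polynomials $H_B(y)$, as $B$ runs over the simple factors of $A$.
\end{definition}

\begin{lemma} \label{L:torsion}
Suppose that $q=2$ and that $\overline{f}$ has no nontrivial abelian \'etale subcover. Then $f^*$ embeds the group scheme $J[d]$ in $A$, and the following hold.
\begin{enumerate}
\item[(a)] The class number $h$ is coprime to $d$.
\item[(b)] For each root $y$ of $H_J$, the number $R(y)/d$ is an algebraic integer.
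\item[(c)] Suppose also that $\overline{f}$ has no nontrivial automorphism. If $\eta^r=1$ on $J[d]$, then every $n$ that occurs divides $2r$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $f$ is separable, pullback of differentials is injective, so $f_*$ is smooth and the isogeny $J'/A \to J$ is \'etale. Pulling this isogeny back along an Abel--Jacobi map $\overline{C} \to J_{\overline{k}}$ gives a connected abelian \'etale cover of the same degree \cite[\S 9]{milne}, through which $\overline{f}$ factors. The degree is therefore $1$. Thus $\ker(f_*) = A$, and dually $f^*$ is a closed immersion. Since $f_*f^* = d$, we get $f^*J \cap A = f^*J[d]$.

Now (a) follows from $A(k) = 0$. For (b), the endomorphism $R(y)$ kills $A$ and hence $J[d]$, so it is divisible by $d$ in $\End(J)$.

For (c), the kernel of the isogeny $J \times A \to J'$ is the graph of $-f^*$ on $J[d]$. The automorphism $(1,\eta^r)$ is the identity on this kernel, so it descends to an automorphism $\sigma$ of $J'$ with $f_*\sigma = f_*$. Since $f^*$ is dual to $f_*$ and $f_*A=0$, the principal polarization of $J'$ pulls back to a product polarization on $J \times A$. This is preserved by $(1,\eta^r)$, so $\sigma$ preserves the principal polarization. By Torelli's theorem \cite[Theorem~12.1]{milne}, $\sigma = \pm\gamma_*$ for some automorphism $\gamma$ of $\overline{C}'$.

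The maps $f\gamma^2$ and $f$ now induce the same homomorphism of Jacobians. They thus differ by a translation of $J_{\overline{k}}$ preserving $\overline{C}$, and such a translation is trivial because $g \geq 2$. So $\gamma^2$ is an automorphism of $\overline{f}$. Hence $\sigma^2=1$, and $\eta^{2r}=1$ on $A$.
\end{proof}

\begin{remark} \label{R:roots}
By Lemma~\ref{L:not geometrically Galois}, all of Lemma~\ref{L:torsion} applies when $q=2$ and $F'/F$ is primitive and not Galois. To use (c), we compute $\eta$ on $J[d]$ from \eqref{eq:eta} and the relation $H_J(y) = 0$.

To use (b), let $\ell$ be a prime factor of $d$. Every root $y \in \overline{\FF}_\ell$ of $H_J$ is a root of $R$, so the corresponding $\tau$ is a root of $\Psi_n$ for some $n$ that occurs. Equivalently, $\tau = \zeta+\zeta^{-1}$, where the order of $\zeta \in \overline{\FF}_\ell^\times$ is the prime-to-$\ell$ part of $n$. If $m \leq 6$, then $n \in \{1,\dots,10,12,14,18,30\}$. In this range, $\tau$ has degree $2$ over $\FF_\ell$ only for $n=8,12$ when $\ell=5$, and only for $n=5,10,12$ when $\ell=7$. The relevant polynomials are
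\[
\Psi_5 = t^2+t-1, \qquad \Psi_8 = t^2-2, \qquad \Psi_{10} = t^2-t-1, \qquad \Psi_{12} = t^2-3.
\]
\end{remark}

\section{Degree 3}

For $d=3$, we pass to the Galois closure.

\begin{remark} \label{R:closure}
Suppose that $d=3$ and $F'/F$ is not Galois. Let $F''$ be its Galois closure and $K \subset F''$ its quadratic resolvent. By Lemma~\ref{L:not geometrically Galois}, $F''$ has constant field $k$. The decomposition of the regular representation of $S_3$ gives $Z_{F''}/Z_K = (Z_{F'}/Z_F)^2$ for the zeta functions. Hence $F''/K$ is a cyclic cubic extension satisfying the hypotheses of Theorem~\ref{T:main}, with Prym variety isogenous to $A^2$. By Riemann--Hurwitz for $K/F$ and $F''/K$, the genus of $K$ satisfies $3 \leq g_K \leq m+1$.
\end{remark}

\begin{lemma} \label{L:big q}
If $q>2$ and $d>2$, then $d=3$ and $F'/F$ is cyclic.
\end{lemma}
\begin{proof}
By Theorem~\ref{T:MPR}, $q \in \{3,4\}$ and $\#C(k) \geq T_{A,q} = qm \geq 2q(g-1)$. For $g \geq 4$ this violates the Weil bound. For $g=3$ it is also impossible, as a curve of genus $3$ has at most $10$ points over $\FF_3$ and $14$ over $\FF_4$ \cite{serre}. So $g=2$. Then $qm \leq 2(q+1)$, so $m=2$ and $d=3$. If $F'/F$ were not Galois, the same argument applied to $F''/K$ would give $g_K=2$, contradicting Remark~\ref{R:closure}.
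\end{proof}

We assume from now on that $q=2$.

\begin{lemma} \label{L:degree 3}
If $d=3$, then $F'/F$ is cyclic.
\end{lemma}
\begin{proof}
Suppose not, and use the notation of Remark~\ref{R:closure}. Each degree-$1$ place of $K$ lies below a place of degree $1$ or $3$, so
\begin{equation} \label{eq:cubic fibers}
a_1(F'')+a_3(F'') \geq a_1(K).
\end{equation}
Applying \eqref{eq:basic} to $F''/K$ and using $a_1(K) \leq g_K+4$, we obtain
\begin{equation} \label{eq:cubic}
22m + 9a_1(F'') + 5a_2(F'') \leq 42 + \tfrac{17}{2}g_K.
\end{equation}
As $g_K \leq m+1$, this gives $m \leq 3$. Hence $g=2$ and $\delta = m-2$.

Suppose that $m=3$, and consider the ramified place of Remark~\ref{R:ramification}. If its index is $2$, then the decomposition group has order $2$ and equals the inertia group. So $a_1(F'') \geq 3$, and \eqref{eq:cubic} gives $93 \leq 76$. If its index is $3$, then the ramification is tame and the inertia group is $A_3 \subset S_3$. So $K/F$ is unramified, $g_K=3$, and $F''$ has a place of degree at most $2$. Then \eqref{eq:cubic} gives $71 \leq 67.5$.

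Thus $m=2$ and $g_K=3$. Since $a_i(K) - a_i(F'') = 2v_i$, we get $a_i(K) \geq 2v_i$, and \eqref{eq:cubic fibers} gives $a_3(K) \geq 2(v_1+v_3)$. There are five options for $A$.
\begin{itemize}
\item For $A_2^2$ or $A_1$, we get $a_1(K) \geq 8$ or $a_2(K) \geq 8$, contradicting Lemma~\ref{L:curves}.
\item For $A_3$, the first four place counts of $K$ are at least $6,0,4,4$. The last inequality of Lemma~\ref{L:curves} then gives $64 \leq 60.5$.
\item For $A_4$ or $A_6$, we get $a_1(K)+3a_3(K) \geq 26$, which exceeds the Weil bound $9+6\sqrt{8}$ over $\FF_8$. \qedhere
\end{itemize}
\end{proof}

\section{Degree 4}

For $d=4$, we treat unramified and ramified extensions separately.

\begin{lemma} \label{L:degree 4 etale}
If $d=4$ and $\delta=0$, then $F'/F$ is cyclic.
\end{lemma}
\begin{proof}
We first show that some degree-$1$ place of $F$ is inert (compare \cite[Lemma~3.2]{part2}). Otherwise each such place lies below a place of degree $1$ or two places of degree $2$. Then $\Lambda(a') \geq 10a_1$, so \eqref{eq:basic} forces $g=2$ and $m=3$. Moreover $a'_2 \geq 2(a_1-a'_1)$, that is, $a_2 \geq 2v_1+v_2$. By Table~\ref{table:order 1}, $m=3$ implies $v_1 \geq 2$ and $2v_1+v_2 \geq 5$. This contradicts $a_1+2a_2 \leq 10$.

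The Galois group $G \subseteq S_4$ of the Galois closure therefore contains a $4$-cycle which is the Frobenius element of a degree-$1$ place. It remains to exclude $G=S_4$ and $G=D_4$. We view zeta functions modulo $2$ as elements of $\FF_2(T)$; thus $Z_F \equiv P_F(T)/(1-T)$, where $P_F(1) = h$.

Suppose that $G=S_4$. Then $F'/F$ is primitive, so $h$ is odd by Lemma~\ref{L:torsion}(a). The quadratic resolvent is unramified, so it must be a constant extension. Hence every place of $F$ of odd degree has an odd Frobenius permutation, of type $4$ or $2+1+1$. It follows that $a'_i$ is even for all odd $i$. Modulo $2$, the product $Z_{F'} = \prod_i (1-T^i)^{-a'_i}$ is then a power series in $T^2$, and hence a square in $\FF_2(T)$. But it has a simple pole at $T=1$, because $F'$ has odd class number.

Suppose that $G=D_4$, and let $G_0 \subseteq G$ be the geometric Galois group. It is transitive, and together with a $4$-cycle it generates $G$. So $G_0$ is $D_4$ or a Klein four-group. Thus $\Hom(G_0,\FF_2)$ is a two-dimensional subspace of $H^1_{\mathrm{et}}(\overline{C},\FF_2)$. Frobenius acts on it through the $2$-group $G$, and hence unipotently. Since $P_F(T) \equiv \det(1-T\,\mathrm{Frob} \mid H^1_{\mathrm{et}}(\overline{C},\FF_2)) \pmod 2$ by \cite{sga}, the reduction of $Z_F$ vanishes at $T=1$. On the other hand, all residue degrees in $F'/F$ are powers of $2$, so comparing Euler factors gives $Z_{F'} \equiv Z_F^4$. Therefore the polynomial $Z_{F'}/Z_F$ takes an even value at $T=1$. But this value is $\#A(k) = 1$.
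\end{proof}

\begin{lemma} \label{L:degree 4 ramified}
The case $d=4$, $\delta>0$ does not occur.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:bounds}, $g=2$ and $4 \leq m \leq 6$. Suppose first that there is an intermediate field $E$. If one of $E/F$ and $F'/E$ is ramified, then $h$ is odd by Lemma~\ref{L:torsion}(a); if one is unramified, then $h$ is even. So both are ramified, and $8 \geq g' \geq 2g_E \geq 8$. Then $m=6$ and the different of $F'/E$ has degree $2$. By Remark~\ref{R:ramification}, $a'_1>0$, contradicting Lemma~\ref{L:bounds}(a).

Thus $F'/F$ is primitive and not Galois, and $h$ is odd. Each degree-$1$ place of $F$ lies below a place of degree $1$, $2$, or $4$, so $a'_1+a'_2+a'_4 \geq a_1$. Writing $s(B) = v_1(B)+v_2(B)+v_4(B)$, this says that
\begin{equation} \label{eq:quartic fibers}
s(A) \leq a_2+a_4.
\end{equation}
For $B = A_1,A_2,A_3,A_4,A_6,A_7,A_8,A_{10}$ we have $s(B) = 6,-1,3,3,1,0,3,6$. If $m=4$, then $\delta=1$, and the ramified fiber contains a place of degree $1$ and another of degree at most $2$. Hence
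\begin{equation} \label{eq:m4}
m=4 \Longrightarrow a'_1 \geq 1, \quad a'_1+a'_2 \geq 2, \quad s(A) < a_2+a_4.
\end{equation}

If $a_1 \leq 3$, then Lemma~\ref{L:bounds}(b) and $a'_1 \geq 1$ leave only $A \sim A_1 \times A_4$ with $a_1=3$. Then $a'_1=1$ and $a'_2 = a_2-3 \leq 0$, contradicting \eqref{eq:m4}. So $C$ appears in Table~\ref{table:genus 2}.

Suppose that $h \in \{15,13\}$, so that $a_1=5$ and $a_2+a_4 \leq 4$. As $H_J \equiv y^2+1 \pmod 2$, the element $\tau$ is divisible by $2$. Thus $\eta^2 = \tau\eta-1$ satisfies $\eta^4=1$ on $J[4]$. By Lemma~\ref{L:torsion}(c), $A$ is built from $A_1,A_2,A_4,A_8$, and so $v_1 \leq 4$. Now \eqref{eq:quartic fibers} leaves only $A_1 \times A_2^2$ and $A_8$. The first violates \eqref{eq:m4}. For the second, $R(y) = y^2(\tau^2-2)$ is not divisible by $4$, contradicting Lemma~\ref{L:torsion}(b).

Suppose that $h \in \{19,11,9\}$, and let $y$ be a root of $H_J$. As $H_J \equiv y^2+y+1 \pmod 2$, the prime $2$ is inert in $\QQ(y)$ and $\tau \equiv 1 \pmod 2$. So only $n=3,6,12$ can contribute a factor of $2$ to $R(y)$. Each of
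\[
H_{A_6}(y) = (a_1-2)y-(h-1), \qquad H_{A_{12}}(y) = y^2(\tau^2-3)
\]
is divisible by $2$ exactly once. By Lemma~\ref{L:torsion}(b), either $A \sim A_6 \times A_{12}$ or $A \sim A_3 \times B$ with $\dim(B) \geq 2$. The former has $(v_1,v_2) = (5,2)$, which violates $v \leq a$. In the latter case we argue as follows.
\begin{itemize}
\item If $h=19$, then $v_1(B) \leq 3$, so $A_2$ divides $B$ at most once. Hence $s(A) \geq 2$, contradicting \eqref{eq:quartic fibers}.
\item If $h \in \{11,9\}$, then $v_1(B) \leq 1$, so $B$ is built from $A_1$ and at most one copy of $A_6$. As $s(A) \leq 6$, we get $B \sim A_6$. Then $m=4$ and $a'_1=0$, contradicting \eqref{eq:m4}. \qedhere
\end{itemize}
\end{proof}

\section{Degree 5}

For $d=5$, we compare $H_J$ with $R$ modulo $5$.

\begin{lemma} \label{L:degree 5}
If $d=5$, then $F'/F$ is cyclic.
\end{lemma}
\begin{proof}
Suppose not. Then Lemmas~\ref{L:bounds} and~\ref{L:torsion} apply; in particular $g=2$, $m \leq 6$, and $5 \nmid h$.

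Suppose first that $a_1 \leq 3$. Modulo $5$,
\[
H_{A_{10}} \equiv (y-1)^4, \qquad H_{A_3} \equiv (y+1)^2, \qquad H_{A_4} \equiv y^2+y+1, \qquad H_{A_1} \equiv y^2-y+1,
\]
and the last two are irreducible. By Lemma~\ref{L:bounds}(b) and Remark~\ref{R:roots}, $H_J$ is congruent to $(y-1)^2$, $H_{A_3}$, $H_{A_4}$, or $H_{A_1}$. Correspondingly $a_1 \equiv 4,0,1,3 \pmod 5$. As $2 \leq v_1 \leq a_1 \leq 3$, we must have $H_J \equiv H_{A_1}$, and $A$ is isogenous to $A_1 \times A_3$ or $A_1 \times A_4$. On $J[5]$ we now have $\tau=2$, so $(\eta-1)^2=0$ and $\eta^5=1$. Since neither $3$ nor $4$ divides $10$, this contradicts Lemma~\ref{L:torsion}(c).

So $C$ appears in Table~\ref{table:genus 2}. For $h \in \{14,13,9,8\}$, the reduction of $W$ is irreducible and differs from $\Psi_8$ and $\Psi_{12}$, contradicting Remark~\ref{R:roots}. For $h \in \{19,11\}$, the roots of $H_J$ lie in $\QQ(\sqrt5)$, and $R(y)$ must be divisible by $(\sqrt5)^2$.
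\begin{itemize}
\item For $h=19$, take $y = (9+\sqrt5)/2$. As $\tau \equiv 1 \pmod{\sqrt5}$, only $n=6,30$ can contribute. Since $H_{A_6}(y) = 2\sqrt5$, the value $n=30$ occurs. Thus $A \sim A_{30} \times B$ with $v(B) \leq (2,-2,4,2)$, or $A \sim A'_{30} \times B$ with $v(B) \leq (1,3,1,-1)$.
\item For $h=11$, take $y = (7+\sqrt5)/2$. As $\tau \equiv -2 \pmod{\sqrt5}$, only $n=2,10$ can contribute. Since $H_{A_2}(y) = (5+\sqrt5)/2$ is divisible by $\sqrt5$ only once, $A \sim A_{10} \times B$ with $v(B) \leq (1,2,-1,0)$.
\end{itemize}
By Table~\ref{table:order 1}, no $B$ of dimension $0$, $1$, or $2$ meets any of these three bounds.
\end{proof}

\section{Degree 6}

For $d=6$, we use class field theory for towers, and $J[6]$ for primitive extensions.

\begin{lemma} \label{L:degree 6}
If $d=6$, then $F'/F$ is cyclic.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:bounds}(a) and Remark~\ref{R:ramification}, we cannot have $\delta=1$. So $g=2$, $m=5$, $\delta=0$, and $C$ appears in Table~\ref{table:genus 2}.

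Suppose that there is an intermediate field $E$, with $[E:F] = d_1$ and $[F':E] = d_2$. Both steps are unramified, and they are cyclic by Lemma~\ref{L:degree 3}. By class field theory, the norm $\Pic(E) \to \Pic(F)$ has cokernel of order $d_1$. It preserves degrees, and the class numbers agree, so its kernel also has order $d_1$. It therefore induces an isomorphism modulo $d_2$. Hence $F'$ is the compositum of $E$ with a cyclic extension of $F$ of degree $d_2$, and $F'/F$ is cyclic.

Suppose instead that $F'/F$ is primitive. By Lemma~\ref{L:torsion}(a), $h \in \{19,13,11\}$.
\begin{itemize}
\item For $h=11$, we have $W \equiv (t+1)^2 \pmod 2$ and $W \equiv \Psi_{10} \pmod 3$. By Remark~\ref{R:roots}, one of $3,6,12$ occurs and one of $10,30$ occurs. This gives $m \geq 6$, a contradiction.
\item For $h=19$, we have $H_J \equiv y^2-3y+1 \pmod 6$. On $J[6]$ this gives $\tau=-1$ and $\eta^3=1$, so every $n$ that occurs divides $6$. As $m$ is odd, $A \sim A_2 \times B$ with $\dim(B) = 4$, $v_1(B) \leq 4$, and $v_2(B) \leq 1$. This forces $B \sim A_3 \times A_6$ and $a' = (0,2,1,2)$.
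\item For $h=13$, we have $H_J \equiv (y-1)^2 \pmod 6$. On $J[6]$ this gives $(\eta+1)^2=0$ and $\eta^6=1$, so every $n$ that occurs divides $12$. Again $A \sim A_2 \times B$, now with $v_1(B) \leq 3$ and $v_2(B) \leq 1$. This forces $B \sim A_4 \times A_6$ and $a' = (0,1,1,2)$.
\end{itemize}
We finish the last two cases with a parity argument, as in \cite[\S 9]{part2}. Since $a_2=0$, a degree-$2$ place of $F'$ lies over a degree-$1$ place of $F$. As $a'_1=0$ and $a'_2 \leq 2$, the latter has Frobenius permutation of type $4+2$, which is even. Since $h$ is odd, the quadratic resolvent is trivial or constant, so all degree-$1$ places of $F$ have even Frobenius permutations. None of them is then inert, so each lies below a place of degree at most $3$. This gives $5 \leq a_1 \leq a'_1+a'_2+a'_3 \leq 3$, a contradiction.
\end{proof}

\section{Degree 7}

For $d=7$, reduction modulo $7$ suffices.

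\begin{lemma} \label{L:degree 7}
If $d=7$, then $F'/F$ is cyclic.
\end{lemma}
\begin{proof}
Suppose not. By Lemmas~\ref{L:bounds} and~\ref{L:torsion}, $m=6$ and $C$ appears in Table~\ref{table:genus 2} with $h \neq 14$. We apply Remark~\ref{R:roots} with $\ell=7$.
\begin{itemize}
\item For $h \in \{19,13\}$, the reduction of $W$ is irreducible and differs from $\Psi_5$, $\Psi_{10}$, $\Psi_{12}$, which is impossible.
\item For $h \in \{11,9\}$, we have $W \equiv \Psi_5$. So $A_5$ is a factor of $A$ and $v_1 \geq 5 > a_1$.
\item For $h \in \{15,10,8\}$, the reduction of $W$ has a root $\pm 3$ in common with $\Psi_8$. So $A \sim A_8 \times B$ with $\dim(B) = 2$ and $v_1(B) \leq a_1-4 \leq 1$. If $B \sim A_1$, then $v_2 = 4 > a_2$. If $B \sim A_6$, then $h=15$ and $v_3 = 3 > a_3$. \qedhere
\end{itemize}
\end{proof}

Since $d \leq 7$ by Lemma~\ref{L:bounds}, this completes the proof of Theorem~\ref{T:main}.

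\begin{remark}
Rows (28) and (34) of \cite[Table~2]{part2} are eliminated there using places of degree up to $7$ and $6$, respectively. In our notation they are $A \sim A_1 \times A_3$ with $d=5$, and $A \sim A_2 \times A_{10}$ with $d=6$. Lemma~\ref{L:torsion}(c) explains both: a noncyclic cover would have an automorphism of order $3$ in the first case and of order $5$ in the second.
\end{remark}

\end{document}
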